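\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\DD}{\mathbb D}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cs}{cs}

\title{Braid pictures for exceptional Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F36}
\keywords{Artin groups, orbifold braid groups, ball quotients}

\begin{document}

\begin{abstract}
Allcock realized the Artin groups of the classical spherical and affine diagrams inside braid groups of two-dimensional orbifolds. We extend this to the exceptional diagrams $F_4$, $\tilde F_4$ and $\tilde G_2$. The first two groups embed in a group of braids in the plane with three cone points of order $2$, in which the cone points may braid too. Each has a subgroup of index six that embeds in the braid group of a sphere with three fixed cone points. The third group embeds in the classical braid group on five strands. This accounts for every connected spherical or affine diagram except $H_4$ and the six diagrams of type $E$, which we leave open.
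\end{abstract}

\maketitle

\section{Introduction}

This paper shows how to draw the elements of three exceptional Artin groups as braids. If $L$ is a surface with cone points, we write $Z_n(L)$ for its $n$-strand braid group, the orbifold fundamental group of the space of $n$-element subsets of $L$. For $L=\C$ this is the classical braid group $\Br_n$, with generators $\sigma_1,\dots,\sigma_{n-1}$.

Allcock \cite{A1} proved that the Artin groups of the classical spherical and affine diagrams are subgroups of groups $Z_n(L)$, where $L$ is the plane with at most two special points, each a puncture or a cone point of order $2$. Crisp \cite{Crisp} embedded $\A(H_3)$ in $\A(D_6)$ and $\A(I_2(m))$ in $\A(A_{m-1})$, so the same is true of these groups. Flechsig \cite{Fl} extended Allcock's theorem to cone points of higher order; the further subgroups he identifies are complex braid groups and dihedral Artin groups. Roushon \cite[Remark 5.1]{Rou} has raised the question of whether other Artin groups can be described by orbifold braids. We will treat the diagrams
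\[
\tilde F_4:\quad g_0\;\frac{\quad}{}\;g_1\;\frac{\quad}{}\;g_2\;\frac{\;4\;}{}\;g_3\;\frac{\quad}{}\;g_4
\qquad\qquad
\tilde G_2:\quad f_0\;\frac{\quad}{}\;f_1\;\frac{\;6\;}{}\;f_2
\]
and the diagram $F_4$ obtained by deleting $g_0$. The nodes are labelled by the standard generators. Table 1 lists what is now known.

\begin{table}[ht]
\begin{tabular}{lll}
\textbf{diagram} & \textbf{embeds in} & \textbf{source}\\[2pt]
classical & $Z_n(L)$, $L$ planar & \cite{A1}\\
$H_3$, $I_2(m)$ & $Z_n(L)$, $L$ planar & \cite{A1}, \cite{Crisp}\\
$F_4$ & $Z_{3,3}$ & Theorem \ref{thm-F}\\
$\tilde F_4$ & $Z_{4,3}$ & Theorem \ref{thm-F}\\
$\tilde G_2$ & $\Br_5$ & Theorem \ref{thm-G}\\
$F_4$, $\tilde F_4$ (subgroup of index 6) & $Z_6(S^2(2,2,2))$ & Theorem \ref{thm-fixed}\\
$H_4$, $E_n$, $\tilde E_n$ & open &
\end{tabular}
\medskip
\caption{Braid pictures for the spherical and affine Artin groups.}
\end{table}

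To define the groups $Z_{n,m}$ we let the cone points move. For a single cone point this point of view underlies Crisp and Paris's description of $\A(D_n)$ in \cite{CP}. Let $X_{n,m}$ be the space of pairs consisting of an $n$-element subset $\{x_k\}$ and an $m$-element subset $\{c_j\}$ of $\C$. The two subsets may meet. We make $X_{n,m}$ an orbifold by using $\sqrt{c_j-x_k}$ in place of $c_j-x_k$ as a chart coordinate wherever $x_k=c_j$, and we let $Z_{n,m}$ be its orbifold fundamental group.

An element of $Z_{n,m}$ is drawn as an ordinary braid with $n$ light strands followed by $m$ heavy ones, in which light strands end at light positions. There is one extra relation: the braid $\tau=\sigma_n^2$, in which a light strand circles a heavy one, satisfies $\tau^2=1$. The braids whose heavy strands are vertical form the group $Z_n(L)$, where $L$ is the plane with $m$ cone points of order $2$. So these are Allcock's pictures, except that heavy strands may cross each other.

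\begin{theorem}\label{thm-F}
The assignment
\[
g_0\mapsto\sigma_1,\quad g_1\mapsto\sigma_2,\quad g_2\mapsto\sigma_3,\quad
g_3\mapsto\tau\sigma_5\tau,\quad g_4\mapsto\sigma_6
\]
defines an injective homomorphism $\A(\tilde F_4)\to Z_{4,3}$. Omitting $g_0$ and the first strand gives an injective homomorphism $\A(F_4)\to Z_{3,3}$.
\end{theorem}

Seen from above, and after moving the basepoint, these five braids are the half twists along the following arcs. The black dots are the cone points.
\[
\begin{tikzpicture}[scale=1.4]
\draw (0,0)--(3.2,0);
\draw[very thick] (2.8,.6)--(2.8,-.5)--(3.8,-.5);
\foreach \x in {0,1,2,3.2} \draw[fill=white] (\x,0) circle (.06);
\fill (2.8,.6) circle (.07);
\fill (2.8,-.5) circle (.07);
\fill (3.8,-.5) circle (.07);
\node[above] at (.5,0) {$g_0$};
\node[above] at (1.5,0) {$g_1$};
\node[above] at (2.35,0) {$g_2$};
\node[right] at (2.8,.35) {$g_3$};
\node[below] at (3.3,-.5) {$g_4$};
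\end{tikzpicture}
\]
Only two of the defining relations need comment. Since $\tau=\tau^{-1}$ commutes with $\sigma_6$, the element $\tau\sigma_5\tau$ braids with $\sigma_6$. Also, $\tau\sigma_5\tau=\sigma_5\cdot\sigma_4\sigma_5^2\sigma_4$ already holds in $\Br_7$. The second factor carries the fourth strand around the next two, so it satisfies the relation of length four with $\sigma_3$. The first factor commutes with both. So the content of the theorem is injectivity.

For $\tilde G_2$ no cone points are needed.

\begin{theorem}\label{thm-G}
The assignment $f_0\mapsto\sigma_1$, $f_1\mapsto\sigma_2$, $f_2\mapsto\sigma_3(\sigma_3\sigma_4)^3$ defines an injective homomorphism $\A(\tilde G_2)\to\Br_5$.
\end{theorem}

For $F_4$ and $\tilde F_4$ we can hold the cone points still, at the cost of passing to a subgroup. We write $S^2(2,2,2)$ for the sphere with three cone points of order $2$.

\begin{theorem}\label{thm-fixed}
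Let $A$ be $\A(F_4)$ or $\A(\tilde F_4)$. Map $A$ onto $S_3$ by sending $g_3$ and $g_4$ to $(12)$ and $(23)$ and the other generators to $1$. Then the kernel, which contains the pure Artin group, embeds in $Z_6(S^2(2,2,2))$.
\end{theorem}

Allcock's main theorems come from finite coverings of braid spaces, and so give subgroups of finite index. Our situation is different: the space associated to $\tilde F_4$ maps to a hypersurface in the space of configurations modulo affine maps. We construct this map in section \ref{sec-F}. In section \ref{sec-ball} we show that the hypersurface becomes a hyperplane when the configurations are uniformized by a complex ball. In section \ref{sec-inj} we use nonpositive curvature to show that this hyperplane is $\pi_1$-injective, which proves Theorem \ref{thm-F}. Section \ref{sec-rest} contains the other two proofs and some remarks on the open cases. Complex hyperbolic structures on the spaces associated to $F_4$ and $\tilde F_4$ were constructed in another way by Couwenberg, Heckman and Looijenga \cite{CHL} and by Shen \cite{Shen}; we do not use their results.

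\section{The affine Artin group $\A(\tilde F_4)$}\label{sec-F}

Let $V=\C^4$, with coordinates $y_1,\dots,y_4$. The long roots of $F_4$ are the permutations of $(\pm1,\pm1,0,0)$, and form a $D_4$ root system. The short roots fall into three sets of eight: the permutations of $(\pm1,0,0,0)$, the vectors $\frac12(\pm1,\pm1,\pm1,\pm1)$ with an odd number of minus signs, and those with an even number. The \emph{root hyperplanes} are given by $\alpha\cdot y=k$ with $\alpha$ a root and $k\in\Z$. The reflections in them generate the affine Weyl group $W$, which acts freely on their complement $V_0$.

By \cite{Ng} or \cite{vdL}, $\pi_1(V_0/W)=\A(\tilde F_4)$. The generator associated to a wall of an alcove is represented by a path that goes through the alcove toward the wall, makes a small positive half turn around it, and continues along the mirror image of its first part.

Let $c_1,c_2,c_3$ be the sums of $e^{2\pi i\,\alpha\cdot y}$ over the three sets of short roots, in the order given, and let $d$ be the sum over the long roots. These are the orbit sums of the fundamental weights of $D_4$, so they identify $V/W(\tilde D_4)$ with $\C^4$ \cite[VI.3.4]{Bou}. The group $W/W(\tilde D_4)=S_3$ permutes the $c_j$ and fixes $d$. Define
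\begin{align*}
P(x)&=(x-c_1)(x-c_2)(x-c_3),\\
R(x)&=(x-8)^2+8(c_1+c_2+c_3)-4d-96,\\
Q(x)&=R(x)^2+64P(x).
\end{align*}
Then $V/W$ is identified with the space $\C^4$ of all pairs $(P,R)$ in which $P$ is a monic cubic and $R-(x-8)^2$ is a constant. Let $S$ be the set of pairs for which $P$ and $Q$ are both squarefree.

\begin{lemma}\label{lem-S}
We have $V_0/W=S$. Taking the roots of $Q$ and of $P$ defines a map of orbifolds $S\to X_{4,3}$, and this induces the homomorphism of Theorem \ref{thm-F}.
\end{lemma}

\begin{proof}
Put $a_i=2\cos\pi y_i$ and
\begin{align*}
u_1&=a_1+a_2+a_3+a_4, & u_2&=a_1+a_2-a_3-a_4,\\
u_3&=a_1-a_2+a_3-a_4, & u_4&=a_1-a_2-a_3+a_4.
\end{align*}
We claim that the roots of $Q$ are
\begin{equation}\label{eq-roots}
x_k=c_1-u_k^2\qquad(k=1,\dots,4).
\end{equation}
Write $p=a_1a_2a_3a_4$, and $s_k$ for the elementary symmetric functions of the $a_i^2$. Then $c_1=s_1-8$, $d=s_2-6s_1+24$, $c_2+c_3=p$ and
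\begin{equation}\label{eq-c}
c_3-c_2=16\prod_i\sin\pi y_i,\qquad (c_3-c_2)^2=\prod_i(4-a_i^2).
\end{equation}
In terms of $X=x+8$ one finds
\begin{align*}
P&=(X-s_1)\bigl(X^2-(16+p)X+8p+16s_1-4s_2+s_3\bigr),\\
R&=X^2-32X+8p+32s_1-4s_2.
\end{align*}
Both $R^2+64P$ and $\prod_k(x-x_k)$ expand to
\[
X^4-8(s_2+6p)X^2+64(ps_1+s_3)X+16(s_2-2p)^2-64s_1s_3,
\]
which proves the claim. It follows that
\begin{equation}\label{eq-x}
\begin{aligned}
x_2-x_1&=4(a_1+a_2)(a_3+a_4),\\
x_3-x_2&=4(a_3-a_2)(a_4-a_1),\\
x_4-x_3&=4(a_2-a_1)(a_4-a_3).
\end{aligned}
\end{equation}
The other three differences are similar, and the product of all six is $\pm4^6\prod_{i<j}(a_i^2-a_j^2)$. This vanishes exactly on the hyperplanes of the long roots, and to first order. By \eqref{eq-c} and symmetry, $\prod_{j<l}(c_j-c_l)$ vanishes exactly on the hyperplanes of the short roots, also to first order. Hence $V_0/W=S$.

Since $W$ preserves $Q$ and permutes the $c_j$ transitively, \eqref{eq-roots} shows that each $c_j-x_k$ is the square of a holomorphic function on $V$. So the map $S\to X_{4,3}$ lifts locally to the orbifold charts.

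To find the images of the generators we use the alcove
\[
y_1+y_2<1,\quad y_3<y_2,\quad y_2<y_1,\quad y_1-y_2<y_3-y_4,\quad 0<y_4.
\]
Its walls, numbered $0,\dots,4$ in this order, correspond to $g_0,\dots,g_4$. In the alcove $a_1<a_2<a_3<a_4$ and $a_1+a_2>0$. So the three differences \eqref{eq-x} are positive there, and they vanish on walls $0$, $1$ and $2$ respectively. By \eqref{eq-c} we have $c_2<c_3$. The reflection in wall $3$ exchanges $c_1$ and $c_2$, so $c_1=c_2\ne c_3$ at a general point of this wall. At a general point of wall $4$ we have $c_2=c_3\ne c_1$. Therefore
\[
x_1<x_2<x_3<x_4\le c_1<c_2<c_3
\]
throughout the alcove.

The alcove thus maps into a single chart, with $u_4=\sqrt{c_1-x_4}$ as a coordinate, and a path that changes the sign of $u_4$ represents $\tau$. Choose the basepoint where $u_4>0$. Then the generators map to $\sigma_1,\sigma_2,\sigma_3,\sigma_5,\sigma_6$, each conjugated by $\tau$ if $u_4<0$ at the point where we approach its wall. Conjugation by $\tau$ affects only $\sigma_3$ and $\sigma_5$. Now
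\[
u_4=4\sin\tfrac\pi2(y_3+y_4)\sin\tfrac\pi2(y_3-y_4)-4\sin\tfrac\pi2(y_1+y_2)\sin\tfrac\pi2(y_1-y_2).
\]
This is positive on the interior of wall $2$. It is negative on the interior of wall $3$, because $0<y_3+y_4<y_1+y_2<1$. So $g_2\mapsto\sigma_3$ and $g_3\mapsto\tau\sigma_5\tau$.
\end{proof}

\section{Eight points on a line}\label{sec-ball}

Put $\theta=1+i$. Let $\Lambda$ be the free $\Z[i]$-module on $e_1,\dots,e_6$, with the Hermitian form, linear in its first variable, given by
\[
\ip{e_j}{e_j}=2,\qquad \ip{e_j}{e_{j+1}}=\theta,\qquad \ip{e_j}{e_k}=0\ \text{ if }|j-k|>1.
\]
It has signature $(5,1)$, so the negative lines in $\Lambda\otimes\C$ form a complex hyperbolic space $\BB$ of dimension $5$. In this section and the next, a \emph{root} is a vector of $\Lambda$ of norm $2$, and its \emph{mirror} is the hyperplane of $\BB$ orthogonal to it. The mirrors form a locally finite family.

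An $8$-tuple $(z_1,\dots,z_8)$ of points of $\C P^1$ is \emph{stable} if no four of them coincide. Its \emph{clusters} are the maximal sets of two or three indices whose points coincide. We need the following facts. They are the theorem of Deligne and Mostow \cite{DM} for eight weights $1/4$, in the arithmetic form given by Matsumoto and Yoshida \cite{MY}; see also \cite[sections 3 and 4]{Kondo}.

\begin{enumerate}
\item[(A)] For distinct $z_1,\dots,z_7\in\C$, the integrals of $\prod(x-z_k)^{-1/4}dx$ between the $z_k$ define a multivalued holomorphic function $\omega$ with values in the negative vectors of $\Lambda\otimes\C$. It is invariant under translations and homogeneous of degree $-3/4$. The monodromy of $\sigma_j$ is a complex reflection of order $4$ in $e_j$. Each branch of $\omega$ is bounded near a point of $\C^7$ where no four $z_k$ coincide.
\item[(B)] Set $z_8=\infty$, and let $\Gamma$ be the projective monodromy group of the pure braids. The \emph{period map} $[\omega]$ extends to an isomorphism from the space of stable $8$-tuples modulo $PGL_2\C$ onto $\BB/\Gamma$. The $8$-tuples with a coincidence correspond to the points on mirrors. The stabilizer in $\Gamma$ of a point is generated by the reflections of order $2$ in the mirrors through it.
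\item[(C)] Identify $\Lambda/\theta\Lambda$ with the even subsets of $\{1,\dots,8\}$ modulo complementation, by $e_j\mapsto\{j,j+1\}$. Then each root is represented by a pair $\{k,l\}$, its \emph{label}, and $z_k=z_l$ along its mirror.
\item[(D)] Through a point of $\BB$ there pass one mirror for each cluster of size two and six for each cluster of size three. Roots belonging to different clusters are orthogonal. The roots of a cluster of size three span a plane, and in suitable orthonormal coordinates on this plane the mirrors are $w_1w_2(w_1^4-w_2^4)=0$. They form three orthogonal pairs, one for each of the three labels.
\end{enumerate}

We take $z_1,\dots,z_4$ to be the $x_k$ and $z_5,z_6,z_7$ to be the $c_j$. Let $\HH$ be the union of the mirrors whose labels lie in $\{1,2,3,4\}$ or in $\{5,6,7,8\}$. Let $\KK$ be the union of those with labels $\{k,8\}$, where $k\le4$. The remaining mirrors correspond to the coincidences $x_k=c_j$, and $\BB\to\BB/\Gamma$ ramifies to order $2$ along them. So the period map is defined on the orbifold universal cover of $X_{4,3}$, and takes values in $\BB-(\HH\cup\KK)$. Locally it is the quotient map by the affine group of $\C$.

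The images of $g_0,\dots,g_4$ act on $\Lambda$ as complex reflections in the roots
\[
e_1,\quad e_2,\quad e_3,\quad e_5-\bar\theta e_4,\quad e_6.
\]
Consider the vector
\[
v=\tfrac12\theta e_1-ie_2-\tfrac12\bar\theta e_3+\theta e_5-ie_6.
\]
Its inner products $\ip v{e_j}$ are $0,0,0,1,\theta,0$. So $v$ has norm $2$ and is orthogonal to these five roots. It is not proportional to a root. We write $\BB_v$ for the hyperplane of $\BB$ orthogonal to $v$.

We identify the tangent space at $b\in\BB$ with $b^\perp\subset\Lambda\otimes\C$. By (D) it is the orthogonal sum of some \emph{factors} and a subspace $F$ that is tangent to all the mirrors of $\HH$ through $b$. Each factor is either a line spanned by the root of one mirror of $\HH$, or a plane spanned by the roots of six. A cluster of size three that meets both $\{1,\dots,4\}$ and $\{5,\dots,8\}$ contributes two line factors.

\begin{lemma}\label{lem-local}
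Let $z$ be $v$ or the root of a mirror in $\KK$. The reflection of order $2$ in $z$ preserves $\HH$. At each of its fixed points in $\BB$, either $z\in F$ or the reflection exchanges two line factors. At each point $b\in\BB_v\cap\KK$, one of the following holds.
\begin{enumerate}
\item[(i)] Just one mirror of $\KK$ passes through $b$, and its root and $v$ are independent vectors of $F$.
\item[(ii)] There are orthonormal coordinates $w_1,w_2,w_3$ on three line factors in which $\BB_v$ is given by $w_1=w_3$, and each mirror of $\KK$ through $b$ is given by $w_1=\varepsilon w_2$ for some $\varepsilon$ with $|\varepsilon|=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The reflection in a mirror of $\KK$ lies in $\Gamma$, so it preserves labels. By (D), its root lies in $F$ if the cluster containing $8$ has size two. If that cluster has size three, the reflection exchanges its two line factors.

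Now we consider the reflection $t(\lambda)=\lambda-\ip\lambda v\,v$. For $\lambda=\sum\lambda_je_j\in\Lambda$ we have $\ip\lambda v=\lambda_4+\bar\theta\lambda_5$. Let $\Lambda_0$ be the sublattice on which this is divisible by $\theta$. By (C), the roots in $\Lambda_0$ are exactly those of $\HH$. Since $\theta v\in\Lambda_0$, the reflection $t$ preserves $\Lambda_0$, and hence $\HH$. If the mirror of a root $r$ meets $\BB_v$, then $|\ip rv|^2<4$. Therefore
\begin{equation}\label{eq-ip}
|\ip rv|^2=0\text{ or }2\ \text{ for }r\in\Lambda_0,\qquad |\ip rv|^2=1\ \text{ for }r\notin\Lambda_0.
\end{equation}

Fix $b\in\BB_v$. We claim that $v$ does not lie in the plane of a cluster of size three. If it did, each of the three orthogonal pairs of roots would satisfy $|\ip rv|^2+|\ip{r'}v|^2=4$. By \eqref{eq-ip} all six terms would equal $2$. In the coordinates of (D) this says that $|w_1|=|w_2|=1$ and that $|w_1-\varepsilon w_2|^2=2$ whenever $\varepsilon^4=1$, which is impossible.

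So $v$ lies in no factor. Suppose $v\notin F$, and choose a factor not orthogonal to $v$. Then $t$ does not preserve this factor, so it carries it to a different, orthogonal, factor. As $t$ is a reflection, these two factors are lines and $v$ lies in their sum.

Finally suppose $b\in\KK$. By \eqref{eq-ip}, $v$ is not orthogonal to the root of any mirror of $\KK$ through $b$. If the cluster containing $8$ has size two, this forces $v\in F$, and (i) holds. If it has size three, then $t$ moves one of its two line factors. By the claim, $t$ exchanges this line with a line factor from another cluster, and (ii) holds.
\end{proof}

\begin{lemma}\label{lem-cover}
The period map is a covering map from the universal cover of $S$ onto $\BB_v-(\HH\cup\KK)$.
\end{lemma}

\begin{proof}
The monodromy of $\pi_1(S)$ fixes $v$, so $f=\ip\omega v$ is a single-valued holomorphic function on $S$. We show first that it vanishes. At a general point of $\C^4-S$ just one of the differences $x_k-x_l$ and $c_j-c_l$ vanishes, so no four points coincide. By (A), $f$ is bounded near such points, so it extends to an entire function on $\C^4$.

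Take a general pair $(P,R)$, and define a polynomial curve $(P_\lambda,R_\lambda)$ in $\C^4$ by
\[
P_\lambda(8+\lambda x)=\lambda^3P(8+x),\qquad R_\lambda(8+\lambda x)=\lambda^2R(8+x).
\]
The associated seven points are obtained from the zeros of $P$ and $R^2+64P/\lambda$ by dilating by $\lambda$. As $\lambda\to\infty$ these zeros tend to those of $P$ and $R^2$, no three of which coincide. By (A), $f(P_\lambda,R_\lambda)=O(|\lambda|^{-3/4})$. Liouville's theorem gives $f(P,R)=0$. So the period map takes values in $\BB_v$.

Next we show that the period map is locally injective. Suppose $(P,R)$ and $(P',R')$ are near a given point of $S$ and have the same period. Their images in a chart of $X_{4,3}$ then differ by an affine map $x\mapsto\lambda x+\mu$ near the identity. We have $R(c_j)^2=\prod_k(c_j-x_k)$, so $R(c_j)$ is a product of square roots of the $c_j-x_k$. Each of these square roots is either a chart coordinate or is nonzero and determined by continuity. Since $R$ is determined by its values at the $c_j$, we get $R'(\lambda x+\mu)=\lambda^2R(x)$. Also $P'(\lambda x+\mu)=\lambda^3P(x)$ and $Q'(\lambda x+\mu)=\lambda^4Q(x)$. The equation $Q=R^2+64P$ now gives $\lambda=1$, and the normalization of $R$ gives $\mu=0$. As $S$ and $\BB_v$ both have dimension $4$, the period map is a local biholomorphism. We use it to pull back the hyperbolic metric to $S$.

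It remains to lift smooth paths from $\BB_v-(\HH\cup\KK)$. A partial lift has finite length, so it can be continued provided that its image in $S$ stays in a compact set. It therefore suffices to show that $S$ maps properly to the quotient of $X_{4,3}$ by the affine group.

Consider a sequence in $S$ whose polynomials, after affine changes of variable, converge to monic squarefree polynomials $P$ and $Q$. In the new variables $Q_n=R_n^2+\kappa_nP_n$, with $R_n$ monic and $\kappa_n\neq0$. If a subsequence of $\kappa_n$ tended to $0$, then $Q$ would be a square. If one tended to $\infty$, then the cubic $-P=\lim R_n^2/\kappa_n$ would be a square. Both are impossible. So along a subsequence $\kappa_n$ has a nonzero limit and $R_n$ converges. The changes of variable can be read off from $\kappa_n$ and $R_n$, so they converge too, and the subsequence converges in $S$.
\end{proof}

\section{Injectivity}\label{sec-inj}

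For use in section \ref{sec-rest} we work in slightly greater generality. Let $\DD$ be either $\BB$ or the $3$-dimensional ball $\Pi^\perp\subset\BB$, where $\Pi$ is a plane factor that belongs to a cluster $\{5,6,7\}$ and is orthogonal to $v$. In the second case we discard the six mirrors containing $\DD$, and intersect the others with $\DD$. This omits one plane factor at each point, so Lemma \ref{lem-local} remains true. Put $\DD_v=\DD\cap\BB_v$.

\begin{theorem}\label{thm-inj}
The map $\pi_1\bigl(\DD_v-(\HH\cup\KK)\bigr)\to\pi_1\bigl(\DD-(\HH\cup\KK)\bigr)$ is injective.
\end{theorem}

The reflection in $v$ preserves $\HH$, and this will let us deal with $\HH$ by convexity. It does not preserve $\KK$, which needs a separate argument.

Call an open ball in $\DD$ \emph{small} if it meets only the mirrors through its center $b$. We will use metric completions of covering spaces of mirror complements. In such a completion, each component of the preimage of a small ball contains a unique point $y$ over $b$, and is a union of radial segments from $y$. We call it a small ball about $y$. The exponential map identifies it with a ball in the tangent cone at $y$, and this cone is the corresponding branched cover of the tangent space at $b$. See \cite{A2} for these facts.

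Let $Y$ be the universal cover of $\DD-\HH$, and let $\hat Y$ be its metric completion. Let $M$ be a component of the preimage of $\DD_v$ in $Y$, and let the $K_\alpha$ be the components of the preimage of $\KK$. By (D), two mirrors of $\KK$ meet only inside $\HH$. So the $K_\alpha$ are disjoint complex hypersurfaces, each lying over a single mirror.

\begin{lemma}\label{lem-cat}
The space $\hat Y$ is CAT(0). The manifolds $Y$, $M$ and $K_\alpha$ are contractible, and the closures $\hat M$ and $\hat K_\alpha$ are convex in $\hat Y$.
\end{lemma}

\begin{proof}
We use a theorem of Allcock \cite[Theorem 1.3]{A2}. Let $N$ be a complete connected Riemannian manifold of nonpositive curvature, and let $\Delta\subset N$ be locally a finite union of totally geodesic submanifolds of codimension $2$. Suppose that each $T_bN-T_b\Delta$ is aspherical, and that the completed universal cover of $N-\Delta$ has CAT(0) tangent cones. Then that universal cover is contractible and its completion is CAT(0).

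If $D$ is a small ball about $b$, then $\pi_1(D-\HH)\to\pi_1(\DD-\HH)$ is injective, since it becomes an isomorphism when the mirrors missing $b$ are filled in. So a tangent cone of $\hat Y$ is the product of $F$ with one cone for each factor. A line factor contributes the completed universal cover $C$ of $\C-\{0\}$, which is CAT(0). A plane factor contributes the completed universal cover of the complement of the six mirrors of the reflection group $G(4,2,2)$. Panov and Petrunin \cite[Theorem 1.2]{PP} proved that this construction gives a CAT(0) space for every finite subgroup of $U(2)$. The local complements are aspherical, being products of copies of $\C$ and of punctured lines. So $\hat Y$ is CAT(0) and $Y$ is contractible.

Let $A$ be $M$ or some $K_\alpha$. By Lemma \ref{lem-local}, the corresponding reflection lifts to an isometric involution of $\hat Y$ that fixes $A$ pointwise. Its fixed set $A'$ is closed and convex. Consider the action on the tangent cone at a point of $A'$. On a factor that the reflection does not move, the involution acts as a deck transformation, and hence trivially, since the deck groups are torsion-free. On two exchanged line factors it acts in logarithmic coordinates by $(\zeta_1,\zeta_2)\mapsto(\zeta_2+ia,\zeta_1-ia)$, for some $a\in\R$. So locally $A'\cap Y$ is cut out by one linear equation on $F$, or by one equation $\zeta_1-\zeta_2=ia$, and $A'$ is its closure.

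In particular, every small ball of $A'$ meets $Y$ in a contractible set. A map that is a weak homotopy equivalence over each member of a basis of open sets is a weak homotopy equivalence \cite[Theorem 6]{McC}. So the manifold $A'\cap Y$ is contractible, because $A'$ is. Being connected, it equals $A$, and $A'$ is the closure of $A$.
\end{proof}

Put $M_0=M-\bigcup K_\alpha$ and $G_\alpha=\hat M\cap\hat K_\alpha$. Each $G_\alpha$ is closed and convex. A \emph{meridian for $\alpha$} is a loop that is freely homotopic to the boundary of a small disk transverse to $K_\alpha$.

We record two consequences of the local description just given. First, a small ball about a point of $\hat K_\alpha$ meets $K_\alpha$ in a single sheet. So different local sheets over $\KK$ belong to different $\alpha$. Second, every small ball of $\hat M$ meets $M_0$ in a dense connected set. Hence every connected open subset of $\hat M$ meets $M_0$ in a connected set. Also, since a geodesic is a finite union of radial segments, $\hat M$ is the completion of $M_0$ in its path metric.

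Our aim is to generate $\pi_1(M_0)$ using at most one meridian for each $\alpha$. We will choose the meridians at the points closest to a basepoint, an idea used in a smooth setting by Allcock and Basak \cite{AB}. Fix $p\in M_0$, and let $B_r$ be the open ball of radius $r$ about $p$ in $\hat M$. Each nonempty $G_\alpha$ has a unique point nearest to $p$. For $y\in\hat M$, let $I(y)$ be the set of $\alpha$ for which this point is $y$.

\begin{lemma}\label{lem-morse}
Let $y\in\hat M$ lie at distance $r>0$ from $p$, and let $U$ be a small ball about $y$ in $\hat M$. Then $\pi_1(U\cap M_0)$, based at a point of $B_r$, is generated by loops in $U\cap M_0\cap B_r$ together with at most one meridian for each $\alpha\in I(y)$.
\end{lemma}

\begin{proof}
Let $T$ be the tangent cone of $\hat M$ at $y$, let $T_0\subset T$ correspond to $M_0$, and let $\xi\in T$ be the unit vector pointing toward $p$. Write $(\xi,w)=|w|\cos\angle(\xi,w)$; this is additive over the factors of a product of cones. Call $w\in T_0$ \emph{descending} if $(\xi,w)>0$. The function $d(p,\cdot)$ is convex, and its derivative along $w$ is $-(\xi,w)$ \cite[II.3.6]{BH}. So any compact set of descending vectors, scaled down far enough, lies in $B_r$. On the other hand, if $y\in G_\alpha$ and $(\xi,w)\le0$ for all $w$ tangent to $G_\alpha$, then $\alpha\in I(y)$.

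If $y$ does not lie over $\KK$, then $T_0$ is contractible and there is nothing to prove. Otherwise we are in case (i) or (ii) of Lemma \ref{lem-local}. Then $T=T'\times T''$, where $T'=\C$ in case (i) and $T'=C\times C$ in case (ii). Correspondingly $T_0=T'_0\times T''_0$, with $T''_0$ contractible and dense in $T''$. Suppose that $\xi$ has a nonzero component in $T''$. Then we can make any loop descending, by fixing its second coordinate near that component and shrinking its first coordinate. So we may assume that $\xi\in T'$.

In case (i), $T'_0=\C-\{0\}$. The only sheet is $\{0\}\times T''$, which is orthogonal to $\xi$. So its index lies in $I(y)$, and its meridian generates $\pi_1(T_0)$.

In case (ii), use polar coordinates $(\rho_1,\varphi_1)$ and $(\rho_2,\varphi_2)$ on the two copies of $C$. Here $\rho_1=\sqrt2\,|w_1|$, $\rho_2=|w_2|$ and $\varphi_j\in\R$. Choose the origins of the angles so that $\xi$ has components $(b_1,0)$ and $(b_2,0)$. Then
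\[
(\xi,w)=b_1\rho_1\cs\varphi_1+b_2\rho_2\cs\varphi_2,
\qquad\text{where }\cs\varphi=\cos\min(|\varphi|,\pi).
\]
The sheets over $\KK$ are the fibers of the function
\[
\zeta=\log\frac{\rho_1}{\sqrt2\,\rho_2}+i(\varphi_1-\varphi_2)
\]
over a closed discrete set $J\subset i\R$. The map $\zeta:T_0\to\C-J$ is a trivial bundle with contractible fibers.

If $\sqrt2\,b_1>b_2$, then a section of this bundle with $\varphi_1=0$ is descending over a thin vertical strip around $i\R$. This strip carries all of $\pi_1(\C-J)$, so no meridians are needed. If $\sqrt2\,b_1<b_2$, we use a section with $\varphi_2=0$ in the same way.

Finally suppose $\sqrt2\,b_1=b_2$. Then a section with $\varphi_1=-\varphi_2$ is descending over the horizontal strip $|\operatorname{Im}\zeta|<\pi$. On a sheet lying outside this strip we have $|\varphi_1|+|\varphi_2|\ge\pi$, and so
\[
(\xi,w)=b_2\rho_2(\cs\varphi_1+\cs\varphi_2)\le0.
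\]
The index of such a sheet therefore lies in $I(y)$. Now $\pi_1(\C-J,1)$ is generated by the meridians along the straight segments from $1$ to the points of $J$. Each of these either can be taken inside the strip, or is a meridian for one of the sheets outside it.
\end{proof}

\begin{lemma}\label{lem-gen}
The group $\pi_1(M_0,p)$ is generated by a set of meridians that contains at most one meridian for each $\alpha$.
\end{lemma}

\begin{proof}
For each $y\ne p$ in $\hat M$, with $r=d(p,y)$, choose a small ball $U_y$, a basepoint $q_y\in U_y\cap M_0\cap B_r$, and meridians as in Lemma \ref{lem-morse}. Join $p$ to $q_y$ by a path in $M_0\cap B_r$. The sets $I(y)$ are disjoint, so we have chosen at most one meridian for each $\alpha$. Let $E\to M_0$ be the covering space corresponding to the subgroup that they generate. Write $\hat p$ for its basepoint and $\hat E\to\hat M$ for the induced map of completions. We must show that the covering is trivial.

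Let $\Sigma$ be the set of points of $\hat E$ whose small balls map to $\hat M$ with degree greater than $1$. A small ball about a point outside $\Sigma$ misses $\Sigma$, and on such a ball the map is a local isometry. Put $r=d(\hat p,\Sigma)\in(0,\infty]$. Since $\hat E$ is complete, every geodesic from $p$ of length less than $r$ has a unique lift starting at $\hat p$. Geodesics in $\hat M$ depend continuously on their endpoints, so these lifts define a continuous section $s:B_r\to\hat E$. If $\Sigma$ is empty we are done, so suppose that $r<\infty$.

Although $\hat E$ is not locally compact, the distance $r$ is attained. To see this, choose constant speed paths $\gamma_k:[0,1]\to\hat E$ from $\hat p$ to $\Sigma$, with lengths tending to $r$. After passing to a subsequence, their projections to $\DD_v$ converge uniformly to a path $\gamma$ of length at most $r$. By compactness there is a subdivision $0=t_0<\dots<t_m=1$ such that each $\gamma([t_{j-1},t_j])$ lies in a small ball $D_j$ centered at $\gamma(t_{j-1})$ or at $\gamma(t_j)$.

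Fix a large $k$. Each $\gamma_k(t_j)$ is joined by a very short radial segment to a point $y_j$ over $\gamma(t_j)$. These segments and $\gamma_k([t_{j-1},t_j])$ join $y_{j-1}$ to $y_j$ within one component of the preimage of $D_j$. One of the two points is the center of that component, so
\[
d(y_{j-1},y_j)=d(\gamma(t_{j-1}),\gamma(t_j)).
\]
We have $y_0=\hat p$. Also $y_m\in\Sigma$, because a small ball about $y_m$ meets $\Sigma$. So there is a path of length $r$ from $\hat p$ to a point $\hat y$ of $\Sigma$.

This path is a geodesic that misses $\Sigma$ until its end. Its image in $\hat M$ is therefore a local geodesic, and hence a geodesic, since $\hat M$ is CAT(0). So the image $y$ of $\hat y$ is at distance $r$ from $p$, and the path agrees with the section $s$ until its end. Let $\hat U$ be the small ball about $\hat y$ lying over $U_y$. The set $U_y\cap B_r$ is convex, hence connected, so $s$ maps it into $\hat U$.

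Consequently the loops in $U_y\cap M_0\cap B_r$ based at $q_y$ lift to loops at $s(q_y)\in\hat U$. The meridians chosen at $y$ also lift to loops there, because the chosen path from $p$ to $q_y$ lifts to a path from $\hat p$ to $s(q_y)$. By Lemma \ref{lem-morse}, $\hat U\to U_y$ has degree $1$. This contradicts $\hat y\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-inj}]
Put $Y_0=Y-\bigcup K_\alpha$. By the Thom isomorphism, $H_k(Y,Y_0)=\bigoplus_\alpha H_{k-2}(K_\alpha)$. So Lemma \ref{lem-cat} shows that $H_2(Y_0)=0$, and that $H_1(Y_0)$ is free abelian with one meridian for each $\alpha$ as a basis. In particular $H_2(\pi_1Y_0)=0$.

Stallings \cite[Theorem 7.4]{St} proved that if $G$ is a group with $H_2(G;\mathbb Q)=0$, then any elements that are linearly independent in $H_1(G;\mathbb Q)$ freely generate a free subgroup. Since $M$ is transverse to the $K_\alpha$, this applies to the images in $\pi_1(Y_0)$ of the generators from Lemma \ref{lem-gen}. So the free group on these generators maps onto $\pi_1(M_0)$, and its composition with $\pi_1(M_0)\to\pi_1(Y_0)$ is injective. Therefore $\pi_1(M_0)\to\pi_1(Y_0)$ is injective.

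Now take a loop in $\DD_v-(\HH\cup\KK)$ that is null-homotopic in $\DD-(\HH\cup\KK)$. It lifts to a loop in $M_0$ that is null-homotopic in $Y_0$, and hence in $M_0$. Projecting this homotopy proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-F}]
By Lemma \ref{lem-S}, an element of the kernel is represented by a loop in $S$ whose image in $X_{4,3}$ lifts to a loop in the orbifold universal cover. Its periods therefore trace out a null-homotopic loop in $\BB-(\HH\cup\KK)$. By Lemma \ref{lem-cover} this loop lies in $\BB_v$, and by Theorem \ref{thm-inj} it is null-homotopic in $\BB_v-(\HH\cup\KK)$. By Lemma \ref{lem-cover} again, its lift to the universal cover of $S$ is closed. So the kernel is trivial.

The natural map $\A(F_4)\to\A(\tilde F_4)$ is injective \cite{vdL}, and its composition with $\A(\tilde F_4)\to Z_{4,3}$ factors through $Z_{3,3}$. This gives the second assertion.
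\end{proof}

\section{The remaining groups}\label{sec-rest}

We obtain $\tilde G_2$ by letting the three cone points coalesce.

\begin{proof}[Proof of Theorem \ref{thm-G}]
Let $V'\subset V$ be the plane $y_4=0$, $y_1=y_2+y_3$, where walls $3$ and $4$ meet. The long roots of $F_4$ restrict on $V'$ to a $G_2$ root system. Its short roots $\pm y_1,\pm y_2,\pm y_3$ occur three times each, and its long roots $\pm(y_1+y_2)$, $\pm(y_1+y_3)$, $\pm(y_2-y_3)$ occur once each. Let $W'$ be its affine Weyl group. The exponential sums $m_1$ and $m_2$ over its short and long roots identify $V'/W'$ with $\C^2$, again by \cite[VI.3.4]{Bou}. On $V'$ we have
\[
c_1=c_2=c_3=2+m_1,\qquad d=3m_1+m_2.
\]
So $V'/W'$ is the set of pairs $(P,R)$ in which $P$ is a cube $(x-c)^3$. The complement of the root hyperplanes corresponds to the subset $S'$ where $Q$ is squarefree, so $\pi_1(S')=\A(\tilde G_2)$. On $S'$ we have $Q(c)\ne0$, since otherwise $(x-c)^2$ would divide $Q$. Thus the five points $x_1,\dots,x_4,c$ are distinct, and we get a homomorphism $\A(\tilde G_2)\to\Br_5$.

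The lines $y_1+y_2=1$, $y_2=y_3$ and $y_3=0$ bound an alcove, in which $x_1<x_2<x_3<x_4<c$. By \eqref{eq-x}, $f_0$ and $f_1$ map to $\sigma_1$ and $\sigma_2$. Along the wall $y_3=0$, the functions $a_2-a_1$ and $a_4-a_3$ vanish to orders $1$ and $2$. So $c-x_3$ and $c-x_4$ vanish to order $2$, and $x_4-x_3$ vanishes to order $3$. During a half turn around this wall, the pair $x_3,x_4$ therefore travels once around $c$ while making three half twists. This is the braid $\sigma_3(\sigma_3\sigma_4)^3$.

Now approach a point of $S'$ from $S$. By (B) and Lemma \ref{lem-cover}, the periods tend to a point of $\BB_v$ at which $\{5,6,7\}$ is a cluster. Its plane factor $\Pi$ is orthogonal to $v$, by Lemma \ref{lem-local}. Put $\DD=\Pi^\perp$. By (B), the period map sends the universal cover of the space of our five-point configurations to $\DD-(\HH\cup\KK)$, and locally it is the quotient map by the affine group. The universal cover of $S'$ is sent into $\DD_v$. This holds near the chosen point by continuity, and so everywhere by analytic continuation.

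The rest of the proof of Lemma \ref{lem-cover} shows that the universal cover of $S'$ covers $\DD_v-(\HH\cup\KK)$. Indeed, $R$ is locally determined by the configuration, because $R^2\equiv Q$ modulo $(x-c)^3$ and $Q(c)\ne0$. Both spaces have dimension $2$. And the argument for properness used only that neither $P$ nor $Q$ is a square. Injectivity now follows from Theorem \ref{thm-inj}, exactly as in the proof of Theorem \ref{thm-F}.
\end{proof}

To hold the cone points still we use M\"obius transformations, and we exploit the symmetry between light and heavy strands.

\begin{proof}[Proof of Theorem \ref{thm-fixed}]
Let $Z'\subset Z_{4,3}$ be the subgroup in which each heavy strand returns to its own position. By Theorem \ref{thm-F} it suffices to embed $Z'$ in $Z_6(S^2(2,2,2))$. We may confine all seven points to a disk $D\subset\C P^1$. Adjoin two fixed points $x_5,x_6$ outside the closure of $D$, and apply the M\"obius transformation taking $c_1,c_2,c_3$ to $0,1,\infty$. This defines a homomorphism $Z'\to Z_6(S^2(2,2,2))$. Its kernel consists of pure braids, so we may order all the points.

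We now fiber the source and the target over the positions of the $x_k$. The source fibers over the space of four ordered points in $D$. Its fiber is the pure $3$-strand braid space of the orbifold $D^*$, which is $D$ with cone points of order $2$ at $x_1,\dots,x_4$. The target fibers over the moduli space of six ordered points on $\C P^1$. Its fiber is the pure $3$-strand braid space of the orbifold $L^*$, which is the sphere with cone points of order $2$ at $x_1,\dots,x_6$. Both bases are aspherical. The map between their fundamental groups is the inclusion of the pure braid group on four strands into the pure braid group on five strands modulo its center, and this is injective. So it suffices to prove injectivity on the fibers.

The group $\pi_1(L^*)$ is the free product of $\pi_1(D^*)$ and an infinite dihedral group, amalgamated along an infinite cyclic group. So $\pi_1(D^*)$ is a subgroup of it. The corresponding cover $\tilde L$ of $L^*$ consists of $D^*$ with an open annulus attached. Consider a pure braid in $D^*$ that is trivial in $L^*$. A null-homotopy lifts to $\tilde L$ one strand at a time, and the lifted strands remain distinct. So the braid is trivial in $\tilde L$. Since $\tilde L$ can be isotoped into $D^*$, the braid is trivial in $D^*$.
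\end{proof}

We end with what we have not been able to decide. The main question is whether $\A(H_4)$ and the Artin groups of types $E_n$ and $\tilde E_n$ embed in some $Z_n(L)$ or $Z_{n,m}$, even after passing to subgroups of finite index. They have no pictures resembling that of Theorem \ref{thm-F}, for if their generators were sent to half twists, these would all exchange the same two strands. For $H_4$ this is because two distinct transpositions cannot have a product of order $5$. For the other diagrams it is because no nonabelian quotient of $W(E_6)$ is a product of symmetric groups. In either case two adjacent generators give the same transposition, and the equality then spreads through the diagram.

We also do not know whether the passage to a subgroup in Theorem \ref{thm-fixed} is necessary. Finally, the two chains of arcs in the introduction can be made as long as one likes. This gives a homomorphism to some $Z_{n,m}$ from the Artin group of any linear diagram with one edge labelled $4$ and the others labelled $3$. Our proof depends on having at most eight points, and we do not know whether these homomorphisms are always injective.

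\end{document}
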